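# Exact solutions around the near horizon limit of charged Randall Sundrum black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider static extremal black holes in the single brane Randall-Sundrum model, charged under a Maxwell field on the brane. Kaus expanded the metric to second order about its near horizon limit and found numerically that the Israel conditions can still be met. We continue the expansion to all orders and prove that, for every charge, it is realised by exact solutions in a neighbourhood of the whole horizon. The general expansion contains powers $r^{\gamma_k}$ fixed by a Sturm-Liouville problem, and $2<\gamma_1<4$ for every charge. The horizons we construct are therefore $C^2$, but generically not $C^4$. An expansion in integer powers exists and is unique at every order precisely when the charge avoids a countable dense set. No numerical input is used.

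## 1 Introduction

In the model of Randall and Sundrum [1] our universe is a brane in a five dimensional spacetime with negative cosmological constant. Weak gravitational fields on the brane behave four dimensionally at distances large compared to the $AdS$ length $l$. Black holes test whether this persists for strong fields.

Closed form vacuum black holes are known one dimension lower [2]. In five dimensions it was argued from the AdS/CFT correspondence that large brane world black holes must radiate and cannot be static [3]. Static neutral solutions were later found numerically [4].

Extremal black holes do not radiate, and their near horizon limit has an $AdS_2$ symmetry [5] which reduces the Einstein equations to ODEs. Kaus and Reall [6] solved these numerically for a black hole with brane charge $Q$; see [7] for generalisations. Kaus [8] then computed two orders of corrections in the distance $r$ from the horizon. At second order there were four matching conditions for two parameters. They reduced to two, which numerically had a unique solution. He asked whether a brane slicing exists at every order, and whether there is a full solution. To our knowledge both questions have remained open.

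Expansions about extremal horizons have since been studied without branes. Li and Lucietti [9] treated the first order and its gauge freedom. Katona and Lucietti [10] and Zhou [11] used spectral conditions to fix all orders for certain horizons with positive cosmological constant. Mars and Sánchez-Pérez [12] constructed metrics which solve the Einstein equations to infinite order on a horizon. Horowitz, Kolanowski and Santos [13] showed that non-integer scaling exponents can make extremal horizons singular. We use the gauge freedom of [9], the notion of resonance in [10, 11] and the scaling exponents of [13].

This paper settles the first question of [8] for all but countably many charges. For every charge it settles the second in a neighbourhood of the horizon. We set $l=1$. A *solution* is a static, spherically symmetric solution of the bulk Einstein equations and the Israel conditions.

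**Theorem.** *Let $Q>0$.*

**(a)** *There is exactly one near horizon geometry of the form (2.1) with charge $Q$.*

**(b)** *Its static, spherically symmetric linear modes which decay at the horizon scale as $r$ or as $r^{\gamma_k}$, where $\gamma_1<\gamma_2<\dots\to\infty$ and*
$$2<\gamma_1<4 .$$

**(c)** *Assign arbitrary amplitudes $c_0,c_1,c_2,\dots$ to the modes $r,r^{\gamma_1},r^{\gamma_2},\dots$. They determine a formal solution to all orders in powers of $r$ and $\log r$. For every $\mu$ there is an exact solution on a neighbourhood $|r|<r_*$ of the whole horizon which agrees with it up to $O(r^\mu)$ as $r\to0^+$. This solution is $C^2$ across the horizon. If $c_0\ne0$ it is not the near horizon geometry. If $c_1\neq0$ and $\gamma_1\ne3$ it has no $C^4$ extension through the horizon.*

**(d)** *Call $Q$ resonant if some $\gamma_k$ is an integer. The resonant charges are countable and dense, and $Q=1/\sqrt2$ is not among them. Given $c_0$, the expansion in integer powers of $r$ has exactly one solution at every order, up to gauge, if and only if $Q$ is not resonant. In that case, for every $n$, it is realised to order $n$ by an exact solution which is $C^n$ across the horizon.*

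We do not construct the asymptotically flat region. Sections 2 and 3 set up the bulk and brane equations and prove (a) and (b), using inequalities derived in the appendix. Section 4 proves (c) and (d).

## 2 Bulk

### 2.1 The near horizon limit

The near horizon metric is [5, 6]
$$ds^2=A(\rho)^2(-r^2dv^2+2\,dv\,dr)+d\rho^2+R(\rho)^2d\Omega^2. \tag{2.1}$$
With $K_0=A'/A$ and $H_0=R'/R$, the equations $R_{\mu\nu}=-4g_{\mu\nu}$ read
$$\frac{A''}{A}+K_0^2+2K_0H_0+\frac1{A^2}=4,\quad \frac{R''}{R}+H_0^2+2K_0H_0-\frac1{R^2}=4,\quad \frac{A''}{A}+\frac{R''}{R}=2 .\tag{2.2}$$
Regularity on the axis $\rho=0$ requires $A$ even and $R$ odd, with $A(0)=A_0>0$ and $R'(0)=1$. The resulting power series [6] converge locally uniformly in $A_0$. To see this, iterate the integrated form of
$$(A^2R^2K_0)'=R^2(4A^2-1),\qquad R''=(A^{-2}+K_0^2-2)R+2K_0R'$$
on a small complex disc. Thus $A$ and $R$ are analytic in $(\rho,A_0)$.

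It is useful to define
$$\sigma=H_0+K_0,\qquad \omega=H_0-K_0,\qquad w=1-K_0H_0,\qquad u=R''/R-1 .$$
Equations (2.2) and their derivatives give
$$A^{-2}=K_0\omega+u+3w,\qquad R^{-2}=H_0\omega+u-3w,\qquad \sigma^2-4=\omega^2-4w, \tag{2.3}$$
$$K_0'=K_0\omega+w-u,\qquad H_0'=-H_0\omega+w+u, \tag{2.4}$$
$$w'=-\sigma w+\omega u,\qquad u'=-2\sigma u+2\omega w,\qquad (A^2R^2\omega)'=A^2+R^2. \tag{2.5}$$
The last equation shows that $\omega>0$. On the axis $w=u=w_0\equiv(A_0^{-2}-1)/3$. The off-diagonal coefficients of the linear system for $(w,u)$ are positive, so $w$ and $u$ keep the sign of $w_0$.

### 2.2 Gauge for the corrections

We write the full metric as
$$ds^2=A^2e^{2a}\left(-f(r)\,dv^2+2\,dv\,dr\right)+e^{2h}d\rho^2+R^2e^{2b}d\Omega^2,\qquad f=r^2(1+F(r)). \tag{2.6}$$
Here $a,h,b$ depend on $(r,\rho)$, and $a,h,b,F$ vanish at $r=0$. The brane lies at a fixed value $\rho=\rho_0$, where $a=0$. We keep the region $0\le\rho\le\rho_0$ and its mirror image. The metric is static, with $dt=dv-dr/f$.

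For a smooth horizon, or a formal power series as in [8], this form is only a choice of gauge. Take a spherically symmetric cross-section of the horizon which meets the brane orthogonally, and build Gaussian null coordinates $(v,\hat r,\rho)$ on it. By the Israel conditions (3.1) below, the extrinsic curvature of the brane vanishes on radial null vectors. Radial null geodesics which start tangent to the brane therefore stay in it, and the brane is at fixed $\rho$.

In these coordinates the Killing one-form is $g_{vv}dv+d\hat r+g_{v\rho}d\rho$. Staticity says that $(d\hat r+g_{v\rho}d\rho)/g_{vv}$ is closed. Let $r$ be constant along the curves $d\hat r+g_{v\rho}d\rho=0$ and equal to $\hat r/A(\rho_0)^2$ on the brane. This gives (2.6).

Put $\Theta=h+2b$ and $\Theta_1=\partial_r\Theta|_{r=0}$. A change of cross-section $v\to v+\alpha(\rho)$, with $\alpha'(\rho_0)=0$, changes $\Theta_1$ by $-R^{-2}(A^2R^2\alpha')'$. As in [9], only $\int_0^{\rho_0}R^2\Theta_1\,d\rho$ is invariant. We use this freedom to set
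$$\Theta_1=c_0\,\rho^4. \tag{2.7}$$
The constant $c_0$ is proportional to the constant called $c_1$ in [8].

### 2.3 Equations of motion

The surfaces of constant $\rho$ have principal curvatures
$$K=e^{-h}(K_0+a_\rho),\qquad H=e^{-h}(H_0+b_\rho)$$
along the $(v,r)$ directions and the sphere respectively. Let $E_{\mu\nu}=R_{\mu\nu}+4g_{\mu\nu}$ and $\mathcal G_{\mu\nu}=E_{\mu\nu}-\frac12E^\lambda{}_\lambda g_{\mu\nu}$. In the static chart the equations $E^t{}_t=E^r{}_r$, $E_{r\rho}=0$ and $E^\theta{}_\theta=0$ are
$$\Theta_{rr}-2a_r\Theta_r+h_r^2+2b_r^2=0, \tag{2.8}$$
$$(K+2H)_r+2b_r(H-K)=0, \tag{2.9}$$
$$\frac{e^{-2a}}{A^2}\left[(fb_r)_r+fb_r\Theta_r\right]+e^{-h}H_\rho+2H(K+H)-\frac{e^{-2b}}{R^2}=4. \tag{2.10}$$
The constraint $\mathcal G^\rho{}_\rho=0$ is
$$K^2+H^2+4KH-6=\frac{e^{-2b}}{R^2}-\frac{e^{-2a}}{A^2}\left[\tfrac12f''+(fa_r)_r+2(fb_r)_r+3fb_r^2\right]. \tag{2.11}$$
As in numerical work on brane worlds [14], the Bianchi identity supplies the remaining equations.

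**Lemma 1.** *Let $a,h,b,F$ be $C^3$ for $0<r<r_*$ and $C^2$ up to $r=0$, where they vanish. If (2.8)–(2.10) hold everywhere and (2.11) holds at $\rho=\rho_0$, then $E_{\mu\nu}=0$.*

*Proof.* Put $\mathcal Y=E^\rho{}_\rho$ and $\mathcal C=\mathcal G^\rho{}_\rho$. By (2.8)–(2.10), the other non-zero components of $\mathcal G$ are $\mathcal G^t{}_t=\mathcal G^r{}_r=-\mathcal Y/2$ and $\mathcal G^\theta{}_\theta=\mathcal G^\phi{}_\phi=\mathcal C-\mathcal Y$. The identity $\nabla_\mu\mathcal G^\mu{}_\nu=0$ becomes
$$\mathcal Y_r+(h_r-2b_r)\mathcal Y+2\Theta_r\mathcal C=0,\qquad \mathcal C_\rho+2e^hK\,\mathcal C+e^h(K+2H)\mathcal Y=0 .$$
We have $\mathcal C=0$ at $\rho_0$. At $r=0$, $\mathcal Y$ takes its near horizon value, which is zero.

Fix $\epsilon>0$ and let $S(r)=\sup_{\epsilon\le\rho\le\rho_0}|\mathcal Y|$. The second equation gives $|\mathcal C|\le C_\epsilon S(r)$ on this range. The first then gives $S(r)\le C'_\epsilon\int_0^rS$. Hence $S=0$ by Gronwall's inequality, for every $\epsilon$. ∎

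## 3 Brane

The brane has the Randall-Sundrum tension and carries the field $\star_4\mathcal F=Q\,d\Omega$, which solves Maxwell's equations. The Israel conditions [6, 8] are
$$K=1-q,\qquad H=1+q,\qquad q=\frac{Q^2}{2R^4e^{4b}}\qquad\text{at }\rho=\rho_0. \tag{3.1}$$

### 3.1 Zeroth order

At $r=0$ these conditions read $\sigma(\rho_0)=2$ and $Q^2=R^4\omega|_{\rho_0}$. If $A_0\geq1$ then $w\le0$, and (2.3) shows that $\sigma$ never reaches 2.

Let $0<A_0<1$, so that $w,u>0$. From (2.3) and (2.4),
$$\sigma'=-\tfrac12(\sigma^2-4)-\tfrac12\omega^2. \tag{3.2}$$
Thus $\sigma$ decreases from $+\infty$ and can cross 2 only once, transversally. While $\sigma\ge2$, equation (3.2) bounds $\sigma$ and $\int\omega^2$ away from the axis. So $\log A$, $\log R$ and, by (2.5), $\omega$ stay bounded on finite intervals, and the solution continues.

Suppose that $\sigma>2$ for all $\rho$. By (3.2),
$$\left(e^{2\rho}(\sigma-2)\right)'\le-\tfrac12e^{2\rho}\omega^2 .$$
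This gives $\sigma-2=O(e^{-2\rho})$ and hence $AR=O(e^{2\rho})$. But $(ARw)'=AR\omega u>0$, so $\omega^2>4w\ge ce^{-2\rho}$ at large $\rho$, for some $c>0$. The same inequality then drives $\sigma-2$ negative, a contradiction.

Each $A_0\in(0,1)$ therefore has a unique brane position $\rho_0$ and charge $Q$, and both are analytic in $A_0$.

### 3.2 Higher orders

In the gauge (2.6) only one matching condition is independent. Suppose that $H=1+q$ on the brane, and put $\mathcal D=K-(1-q)$. Since $q_r=-4qb_r$, equation (2.9) becomes $\mathcal D_r=2b_r\mathcal D$. As $\mathcal D$ vanishes at $r=0$, it vanishes identically. This explains, at all orders, the redundancy observed in [8].

With (3.1), the constraint (2.11) on the brane is an ODE for $f$:
$$\tfrac12f''+2(fb_r)_r+3fb_r^2=A^2\left(R^{-2}e^{-2b}+2q^2\right)\qquad\text{at }\rho=\rho_0. \tag{3.3}$$
By Lemma 1 it is enough to solve (2.8)–(2.10), (3.3) and the single boundary condition $H=1+q$.

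### 3.3 Scaling exponents

Consider linear perturbations proportional to $r^\gamma$, with $\operatorname{Re}\gamma>0$. Equation (2.8) gives $\gamma(\gamma-1)\Theta=0$, and (2.9) gives $\delta K+2\delta H=-2\omega b$. Also $\delta H=b'-H_0h$. Using (2.3) and (2.4), equation (2.10) and the boundary condition become
$$\mathcal Lb+\frac{\gamma(\gamma+1)}{A^2}b=\frac{(A^2H_0^2\Theta)'}{A^2H_0},\qquad \big[b'+2(H_0+\omega)b-H_0\Theta\big]_{\rho_0}=0, \tag{3.4}$$
where
$$\mathcal Lb=b''+2\sigma b'-(6H_0\omega+6w-6u-4)\,b .$$
Once $b$ and $\Theta$ are known, $a$ follows from $\delta K$ and $F$ from (3.3).

For $\gamma\ne1$ we have $\Theta=0$. Regularity requires $h=b$ on the axis, so $b=O(\rho^2)$. With $\psi=ARb$ and $m^2=\gamma(\gamma+1)$ we obtain
$$-\psi''+V\psi=\frac{m^2}{A^2}\psi,\qquad V=6H_0\omega+4w-6u,\qquad \psi=O(\rho^3),\qquad [\psi'+3\omega\psi]_{\rho_0}=0. \tag{3.5}$$
For $\gamma=2$ this reproduces the homogeneous equation and the matching condition for $r_2=Rb$ in [8].

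Since $V=6/\rho^2+O(1)$, (3.5) is a Sturm-Liouville problem with a Bessel singularity. Its eigenvalues $m_1^2<m_2^2<\dots$ are simple and tend to infinity. The appendix proves that
$$6<m_1^2<20\qquad\text{for all }0<A_0<1. \tag{3.6}$$
Writing $m_k^2=\gamma_k(\gamma_k+1)$ with $\gamma_k>0$ gives part (b). In particular the second order problem always has exactly one solution, as found numerically in [8].

For $\gamma=1$, the bound (3.6) shows that (3.4) has a unique solution $b_1=O(\rho^2)$ with $\Theta=\Theta_1$ as in (2.7). The function $b_*=H_0/R^2$ solves the homogeneous equation, by (2.3)–(2.5). One integration then gives
$$\left(\frac{b_1}{b_*}\right)'=R^2\Theta_1+\frac{CR^2}{A^2H_0^2},\qquad C=-\big[A^2(H_0\omega+w+u)\,b_1\big]_{\rho_0},$$
where the boundary condition fixes $C$. Integrating from the axis shows that $b_1(\rho_0)$ is a positive multiple of $c_0$. For $c_0>0$ the spheres on the brane grow away from the horizon.

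### 3.4 The charge fixes the near horizon geometry

Suppose that $dQ/dA_0=0$ at some $A_0$. Map neighbouring geometries to the same interval $[0,\rho_0]$. The variation in $A_0$ is then an $r$-independent perturbation $(a,h,b)$ of (2.1), with $a(0)\neq0$. Linearising (2.2) gives
$$\begin{aligned}
\delta K'&=hK_0'+2a/A^2-(4K_0+2H_0)\,\delta K-2K_0\,\delta H,\\
\delta H'&=hH_0'-2b/R^2-2H_0\,\delta K-(4H_0+2K_0)\,\delta H,\\
a/A^2-b/R^2&=(K_0+2H_0)\,\delta K+(H_0+2K_0)\,\delta H .
\end{aligned}$$
Together with (2.3)–(2.5), these imply that $J=\delta K+2\delta H+2\omega b$ obeys
$$(A^2R^2J)'=R^2\Theta .$$
At fixed $Q$, (3.1) gives $J(\rho_0)=0$, so $\int_0^{\rho_0}R^2\Theta\,d\rho=0$. A reparametrisation of $\rho$ which fixes both ends can therefore set $\Theta=0$, and then $J=0$ everywhere. Now $ARb$ solves (3.5) with $m^2=0$, so $b=h=0$ by (3.6). The third equation above gives $a=0$, a contradiction. Hence $Q(A_0)$ is strictly monotonic.

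As $A_0\to1$ the bulk tends to $AdS_5$, in which $\sigma>2$ everywhere, so $\rho_0\to\infty$. On the brane (2.3) gives $A^{-2}-R^{-2}=\omega^2/2>0$. Also $R\geq\rho$ because $R''>0$. By (2.5),
$$Q^2=\frac{R^2}{A^2}\bigg|_{\rho_0}\int_0^{\rho_0}(A^2+R^2)\,d\rho\ge\frac{\rho_0^3}{3}\to\infty .$$
The appendix shows that $Q\to0$ as $A_0\to0$. This proves part (a).

## 4 Exact solutions

### 4.1 A regular form of the equations

Let $D=r\partial_r$ and introduce unknowns $\varphi,\vartheta,\iota$ by
$$b=\rho^2\varphi,\qquad \Theta=\rho^4\vartheta,\qquad K+2H=K_0+2H_0+j,\qquad j=-2\omega b+\rho^3\iota .$$
Then $h=\rho^2\eta$ with $\eta=\rho^2\vartheta-2\varphi$, and $H=H_0+\rho\chi$ with
$$\chi=\rho H_0\,\frac{e^{-h}-1}{\rho^2}+e^{-h}(2\varphi+\rho\varphi_\rho).$$
We treat $U=(\vartheta,\iota,\varphi,a,F)$ as independent unknowns and impose the definition of $K$ as an equation for $a$. The system of section 3.2 is then
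$$D(D-1)\vartheta=2\,Da\,D\vartheta-(D\eta)^2-2(D\varphi)^2, \tag{4.1}$$
$$D\iota=-2\left(3\chi+2\rho\omega\varphi-\rho^2\iota\right)D\varphi, \tag{4.2}$$
$$A^{-2}e^{-2a}\Big\{(D+1)\big[(1+F)D\varphi\big]+(1+F)\,D\varphi\,D\Theta\Big\}+\rho^{-2}\Sigma=0, \tag{4.3}$$
$$a=2b|_{\rho_0}-2b-\int_\rho^{\rho_0}\big[(e^h-1)(K_0+2H_0)+e^hj\big]\,d\rho, \tag{4.4}$$
where
$$\Sigma=(e^{-h}-1)H_0'+e^{-h}(\rho\chi)_\rho+2H_0j+2\rho\chi(K_0+j-\rho\chi)-R^{-2}(e^{-2b}-1).$$
At $\rho=\rho_0$ we also have
$$\rho\chi=\tfrac12\omega\,(e^{-4b}-1), \tag{4.5}$$
$$\tfrac12(D+1)(D+2)F+2(D+1)\big[(1+F)Db\big]+3(1+F)(Db)^2=A^2\Big[\frac{e^{-2b}-1}{R^2}+\frac{\omega^2}{2}(e^{-8b}-1)\Big]. \tag{4.6}$$

Regard functions of $\rho$ as radial functions on the ball $B\subset\mathbb R^7$ of radius $\rho_0$. Then $\rho\partial_\rho$ is a smooth vector field, and $\rho^2$, $\rho H_0$, $\rho\omega$, $K_0/\rho$ and $R/\rho$ are smooth functions. We claim that the system has no singularity on the axis.

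First, the linear part of $\rho^{-2}\Sigma$ is
$$\rho^{-2}\mathcal L(\rho^2\varphi)-\frac{(2+\rho\partial_\rho)\big(A^2\rho^2H_0^2\,\vartheta\big)}{A^2\rho H_0}+2\rho H_0\,\iota .$$
Its first term is $\varphi_{\rho\rho}+6\varphi_\rho/\rho$, the Laplacian on $B$, plus smooth multiples of $\rho\varphi_\rho$ and $\varphi$.

Second, $h$ and $b$ contain a factor $\rho^2$ and $j$ contains a factor $\rho$. Inspecting $\Sigma$ term by term, its nonlinear part is $\rho^2$ times a smooth function of position, of $\varphi$ and its first two $\rho\partial_\rho$ derivatives, of $\vartheta$ and its first, and of $\iota$.

Third, the integrand of (4.4) is $\rho$ times a smooth function $g$ of position and of $(\varphi,\vartheta,\iota)$. The map $g\mapsto\int_0^\rho\rho'g\,d\rho'=\rho^2\int_0^1t\,g(t\rho)\,dt$ is bounded on Hölder spaces on $B$.

We write the system as
$$\mathbf LU=\mathbf N(U),$$
with $\mathbf L$ linear and $\mathbf N$ at least quadratic. Both are local in $r$ and invariant under scaling of $r$. The operator $\mathbf L$ is triangular in the order $\vartheta,\iota,\varphi,a,F$, with diagonal entries
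$$D(D-1),\qquad D,\qquad \mathcal P,\qquad 1,\qquad \tfrac12(D+1)(D+2).$$
Here $\mathcal P\varphi=A^{-2}D(D+1)\varphi+\rho^{-2}\mathcal L(\rho^2\varphi)$, together with the Robin condition in (3.4). Let $\varphi_k=\psi_k/(AR\rho^2)$ be the normalised eigenfunctions of (3.5). They form an orthonormal basis of radial functions for the measure $R^2\rho^4d\rho$. On the coefficient of $\varphi_k$, the operator $A^2\mathcal P$ acts as $(D-\gamma_k)(D+\gamma_k+1)$.

### 4.2 The expansion to all orders

Let $\Gamma$ be the set of finite non-empty sums of the numbers $1,\gamma_1,\gamma_2,\dots$, with repetition allowed. It has finitely many elements below any bound. We look for
$$U\sim\sum_{\lambda\in\Gamma}r^\lambda\,U_\lambda(\log r,\rho), \tag{4.7}$$
with $U_\lambda$ polynomial in $\log r$ and smooth on $B$.

At $\lambda=1$ take the mode of section 3.3, with $\vartheta=c_0r$ and $\iota=0$. For $\lambda>1$, the expression $\mathbf L(r^\lambda U_\lambda)$ must equal $r^\lambda$ times a polynomial in $\log r$ known from lower orders. All diagonal entries other than $\mathcal P$ are invertible on such functions. If $\lambda$ is not one of the $\gamma_k$, so is $\mathcal P$: one solves from the highest power of $\log r$ downwards.

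If $\lambda=\gamma_k$, subtract a function carrying the boundary data and argue in the same way on the orthogonal complement of $\varphi_k$. Along $\varphi_k$, the operator $(D-\gamma_k)(D+\gamma_k+1)$ is onto, with kernel spanned by $r^{\gamma_k}$. We define $c_k$ to be the $\varphi_k$ component of the coefficient of $r^{\gamma_k}(\log r)^0$ in $\varphi$.

Every sequence $c_0,c_1,\dots$ therefore determines a unique series (4.7). Since $\gamma_1>2$, its terms with $\lambda\le2$ are multiples of $r$ and $r^2$, without logarithms.

### 4.3 Existence

We correct a truncation of (4.7) in weighted spaces on a cylinder, following the standard linear theory [15]. Put $s=-\log r$. Fix an integer $N\geq2$ and a number $\mu>2$ with $\mu\notin\Gamma$. Let $C^N_\mu$ be the space of radial functions $g$ on $\mathbb R_s\times B$ for which $r^{-\mu}g$ has finite $C^{N,1/2}$ norm. Let $\hat C^N_\mu$ be the space of those $g$ for which both $g$ and $Dg$ lie in $C^N_\mu$. We take
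$$\varphi,F\in C^{N+2}_\mu,\qquad \vartheta,\iota,a\in\hat C^{N+1}_\mu ,$$
with $F$ a function of $s$ alone. We measure the equations as follows:

- (4.1), (4.2) and the boundary condition (4.5) in $C^{N+1}_\mu$;
- (4.3) and (4.6) in $C^N_\mu$;
- (4.4) in $\hat C^{N+1}_\mu$.

By section 4.1, every term in each equation has the stated regularity, so no derivatives are lost. The reason is that $a$ and $\vartheta$ are differentiated only by $D$ on the right of (4.1), and (4.4) contains no derivatives.

**Lemma 2.** *$\mathbf L$ has a bounded right inverse between these spaces.*

*Proof.* For $c<\mu$ the formula $(D-c)^{-1}g=\int_0^1t^{-c-1}g(tr)\,dt$ defines a bounded map $C^n_\mu\to\hat C^n_\mu$. This handles every diagonal entry except $\mathcal P$.

For $\mathcal P$, first remove the boundary data by subtracting a function in $C^{N+2}_\mu$. Then expand in the $\varphi_k$. With $t=s-s'$, a Green function of $(D-\gamma_k)(D+\gamma_k+1)$ is $(2\gamma_k+1)^{-1}$ times
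$$-e^{-\gamma_kt}\,1_{t>0}-e^{(\gamma_k+1)t}\,1_{t<0}\quad(\gamma_k>\mu),\qquad \big(e^{-\gamma_kt}-e^{(\gamma_k+1)t}\big)1_{t<0}\quad(\gamma_k<\mu).$$
These kernels are bounded by $Ce^{-\mu t-\epsilon|t|}$, with $C$ and $\epsilon>0$ independent of $k$. The resulting solution has $L^2(B)$ norm $O(e^{-\mu s})$.

The operator $\mathcal P$ is uniformly elliptic on $\mathbb R\times B$ with smooth coefficients. Elliptic regularity and the Schauder estimates for the Robin problem [16], applied on unit intervals in $s$, give the bound in $C^{N+2}_\mu$. The lemma follows by triangularity. ∎

Let $U_*$ be the sum of the terms of (4.7) with $\lambda<\mu$. As $r\to0$ we have $U_*=O(r)$ and $\mathbf N(U_*)-\mathbf LU_*=O(r^{\mu'})$ for some $\mu'>\mu$. The same bounds hold for all derivatives in $s$ and on $B$.

Let $\kappa_T(s)=\kappa(s-T)$ be a smooth cutoff, equal to 0 for $s\le T$ and to 1 for $s\ge T+1$. Consider the map
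$$W\mapsto\mathbf L^{-1}\Big(\kappa_T\big[\mathbf N(U_*+W)-\mathbf LU_*\big]\Big)$$
on the unit ball. The image of $W=0$ has norm $O(e^{-(\mu'-\mu)T})$. On the support of $\kappa_T$, both $U_*$ and $W$ are $O(e^{-T})$ in the unweighted norms. Since $\mathbf N$ is at least quadratic, the map has Lipschitz constant $O(e^{-T})$. For large $T$ it is therefore a contraction of the unit ball.

For its fixed point $W$, the function $U=U_*+W$ solves (4.1)–(4.6) exactly on $0<r<r_*=e^{-T-1}$. It is $C^{N+1}$ there. It is also $C^2$ up to $r=0$, because
$$U=rU_1+r^2U_2+O(r^{2+\epsilon})$$
and this estimate may be differentiated with $D$ and on $B$. The metric is regular on the axis, since $h$ and $b$ are $\rho^2$ times radial $C^{N+1}$ functions. By section 3.2 and Lemma 1, all Einstein equations and both Israel conditions hold.

To cross the horizon, note that $(v,r)\to(-v,-r)$ preserves the form (2.6). Construct a second solution with $c_0$ replaced by $-c_0$, and reflect it into $r<0$. The two solutions have the same Taylor coefficients up to order $r^2$, since these depend only on $c_0$. Together they form a $C^2$ solution on a two-sided neighbourhood of the horizon.

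### 4.4 Smoothness of the horizon

On the brane, $r$ is an affine parameter along ingoing radial null geodesics, and these are also bulk geodesics. Let $\mathcal R=Re^b$ be the radius of the spheres along one of them. If $c_0\ne0$ then $\mathcal R$ is not constant, by section 3.3, so the solution is not the near horizon geometry.

Let $e$ be a parallel unit vector tangent to the spheres. The Jacobi equation says that $\mathcal R_{rr}/\mathcal R=-R_{erer}$. In a $C^4$ extension through the horizon the right side is $C^2$ in $r$, so $\mathcal R$ would be $C^4$ up to $r=0$.

If $\gamma_1\neq3$, however, (4.7) gives
$$\mathcal R=\text{polynomial}+c_1\,R(\rho_0)\,\rho_0^2\,\varphi_1(\rho_0)\,r^{\gamma_1}+o(r^{\gamma_1}),$$
with $\gamma_1<4$ not an integer. Moreover $\varphi_1(\rho_0)\ne0$, since otherwise the Robin condition would force $\varphi_1=0$. So no $C^4$ extension exists when $c_1\neq0$. This completes part (c).

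### 4.5 Resonant charges

Suppose that $Q$ is not resonant, and take $c_k=0$ for $k\ge1$. Then (4.7) is a power series in $r$. Taking $N,\mu>n$ in section 4.3, on both sides of the horizon, gives an exact $C^n$ solution with this expansion to order $n$. In particular the power series satisfies all Einstein and Israel equations at every order.

For uniqueness, put two power series solutions with the same $c_0$ in the gauge (2.6), (2.7). Their lowest order difference is a linear mode with integer $\gamma$ and $\Theta=0$. It solves (3.5) and so vanishes.

If instead $Q$ is resonant, let $n\ge3$ be the smallest integer exponent. The series is unique up to order $n-1$. By the Fredholm alternative, order $n$ has either no solution or a one parameter family of solutions.

It remains to describe the resonant charges. For $A_0=1/2$ the bulk is $AdS_2\times H^3$ [6]. With $Y=\sqrt2\rho$ we have
$$A=\tfrac12,\qquad R=\frac{\sinh Y}{\sqrt2},\qquad Y_0=\log(1+\sqrt2),\qquad Q=\frac1{\sqrt2}.$$
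Setting $p^2=2m^2-5$, problem (3.5) becomes
$$\psi_{YY}+\Big(p^2-\frac{6}{\sinh^2Y}\Big)\psi=0,\qquad \big[\psi_Y+3\sqrt2\,\psi\big]_{Y_0}=0 .$$
The regular solution is
$$\psi=\operatorname{Im}\big[e^{ipY}(3\coth^2Y-3ip\coth Y-p^2-1)\big],$$
and the boundary condition reduces to
$$(1+\sqrt2)^{2ip}=\frac{9\sqrt2+ip(p^2+10)}{9\sqrt2-ip(p^2+10)}. \tag{4.8}$$
If $\gamma\ge2$ is an integer, then $p$ is real, non-zero and algebraic, so the right side is algebraic. The Gelfond-Schneider theorem [17] states that $\alpha^\beta$ is transcendental when $\alpha\ne0,1$ is algebraic and $\beta$ is algebraic and not rational. The left side of (4.8) is therefore transcendental. Hence $Q=1/\sqrt2$ is not resonant.

For each integer $n\geq2$, take the solution $\psi\sim\rho^3$ of the ODE in (3.5) with $m^2=n(n+1)$. The quantity $[\psi'+3\omega\psi]_{\rho_0}$ is analytic in $A_0\in(0,1)$ and non-zero at $A_0=1/2$. Its zeros are isolated, so the resonant charges are countable.

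Finally, the usual Sturm-Liouville asymptotics give $\gamma_k/k\to\pi/L$, where $L=\int_0^{\rho_0}d\rho/A$ is analytic in $A_0$. It is not constant, because
$$L(\tfrac12)=\sqrt2\log(1+\sqrt2)<\frac\pi2=\int_0^\infty\frac{d\rho}{\cosh\rho}\le\liminf_{A_0\to1}L .$$
Every interval of charges thus contains two points with different $L$. For large $k$ the values of $\gamma_k$ at these points differ by more than 1. By continuity $\gamma_k$ is an integer somewhere between them. The resonant charges are dense, which completes part (d).

## 5 Discussion

For every charge, the near horizon geometry of Kaus and Reall is the near horizon limit of non-trivial exact solutions of the brane world equations. The apparent excess of matching conditions is removed at all orders by the Codazzi equation (2.9). What remains is one elliptic equation with one boundary condition, coupled to ODEs.

The expansion in integer powers is only part of the local solution. There is also an infinite tower of modes $r^{\gamma_k}$, whose amplitudes are not fixed at the horizon. The bound $\gamma_1>2$ shows that, with spherical symmetry, these modes do not produce the tidal singularities of [13]. The bound $\gamma_1<4$ shows that they can spoil smoothness at low order. A numerical construction of the full black hole should therefore allow for a term $r^{\gamma_1}$ at the horizon.

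Three questions are left open. We have not shown that some choice of amplitudes extends to an asymptotically flat black hole. We have not shown that the series converge; each finite order is realised by an exact solution whose domain may depend on that order. At a resonant charge, we have not decided whether a logarithm or a new free coefficient occurs.

## 6 Appendix

### Bounds on the background

Let $0<A_0<1$ and $0<\rho\le\rho_0$. Define
$$x=\sigma/\omega,\qquad y=w/\omega^2,\qquad z=u/w,$$
and let a dot denote $\omega^{-1}d/d\rho$. From (2.3)–(2.5),
$$\dot\omega=\omega(2yz-x),\quad \dot x=x^2-1+2y(1-xz),\quad \dot y=y(x+z-4yz),\quad \dot z=2-xz-z^2,$$
$$\frac1{A^2\omega^2}=\frac{x-1}2+y(z+3),\qquad \frac1{R^2\omega^2}=\frac{x+1}2+y(z-3),\qquad \frac V{\omega^2}=3(x+1)+y(4-6z).$$
On the axis $(x,y,z)=(1,0,1)$. Since $\sigma\ge2$, (2.3) gives
$$x>0,\qquad 0<y\le\tfrac14,\qquad 1-x^2<4y,$$
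with $y=\frac14$ on the brane.

Put $\xi=x-1$. For $A_0=1/2$ we have $x=z=1$. Otherwise, near the axis, $\xi$ is to leading order a non-zero multiple of $\rho^2$ with the sign of $A_0-\frac12$. The ratio $\zeta=(1-z)/\xi$ is then analytic at the axis, and
$$\dot\xi=\xi\big[2+\xi-2y(1-\zeta x)\big],\qquad \dot\zeta=1-5\zeta-\xi\zeta(2-\zeta)+2y\zeta(1-\zeta x).$$
Hence $\zeta(0)=\frac15$, and $\xi$ keeps its sign while $\zeta$ is bounded.

If $\xi>0$, then $\dot\zeta>0$ at $\zeta=0$ and $\dot\zeta\le-\frac23+\frac16<0$ at $\zeta=\frac13$. If $-1<\xi<0$, then $\dot\zeta>0$ at $\zeta=\frac16$ and $\dot\zeta\le-1+\frac{16}{25}+\frac15<0$ at $\zeta=\frac25$. Writing $\varepsilon=1-x$, there are thus two cases:
$$\begin{aligned}
&\text{I}\quad(A_0\ge\tfrac12):&& \xi\ge0,&& 0\le1-z\le\xi/3;\\
&\text{II}\quad(A_0<\tfrac12):&& 0<\varepsilon<1,&& \varepsilon/6\le z-1\le2\varepsilon/5 .
\end{aligned}$$

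In case II, $w'=\omega w(z-x)>0$, so $\omega^2=4w\geq4w_0$ on the brane. There we also have $(R\omega)^{-2}=(2x+z-1)/4\ge1/24$. Therefore $Q^2=R^4\omega\le24^2\omega^{-3}\to0$ as $A_0\to0$, as used in section 3.4.

### A comparison identity

Let $P(x,y)$ be smooth and vanish on the axis, and put $\beta=\omega(3-P)$. For $\psi=\rho^3\times$ smooth, integration by parts gives
$$\int_0^{\rho_0}\Big(\psi'^2+V\psi^2-\frac{M\psi^2}{A^2}\Big)d\rho+3\omega\psi^2\big|_{\rho_0}=\int_0^{\rho_0}\big[(\psi'-\beta\psi)^2+\omega^2G_M\psi^2\big]d\rho+\omega(6-P)\psi^2\big|_{\rho_0},$$
where
$$G_M=(12-M)\Big[\frac\xi2+y(z+3)\Big]-y(32+24z)+\dot P+P(6-x+2yz)-P^2 .$$
The left side is the quadratic form of (3.5), shifted by $M$. If $G_M>0$ and $P(\rho_0)\le6$, it is positive, so $m_1^2>M$. If $G_M<0$ and $P(\rho_0)\ge6$, it is negative for $\psi=\exp\int\beta$, so $m_1^2<M$.

### The bound $m_1^2>6$

Take $P=14y/(1+x)$, which is less than 6. Then
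$$\mathcal S\equiv\frac{1+x}{y}\,G_6=14(7+z-x)-\frac{28y(z+8)}{1+x}+\frac{3(x^2-1)}{y}-(1+x)(14+18z).$$
This decreases with $z$, so we may replace $z$ by its upper bound.

In case I put $z=1$. Then $\mathcal S$ decreases with $y$, and at $y=\frac14$
$$(1+x)\,\mathcal S=12\xi^3+2\xi^2-10\xi+5\ \ge\ 2\xi^2-\xi+2>0,$$
where we used $12\xi^3\ge9\xi-3$ for $\xi\ge0$.

In case II put $z=1+2\varepsilon/5$. Then $\mathcal S$ is concave in $y$, so it suffices to check the two ends of the allowed range:
$$y=\tfrac14(1-x^2):\qquad 5\,\mathcal S=110-129\varepsilon+22\varepsilon^2\geq3,$$
$$y=\tfrac14:\qquad 5(1+x)\,\mathcal S=(1-\varepsilon)(25-27\varepsilon+99\varepsilon^2)+3\varepsilon^3>0 .$$
Thus $G_6>0$ in both cases.

### The bound $m_1^2<20$

In case I take $P=(12y+\xi/2)/\Delta$ with $\Delta=1-2y$. Then $P(\rho_0)=6+\xi\geq6$, and
$$G_{20}=-\frac{4y(1-16y+100y^2)}{\Delta^2}-\frac{\xi(1+4y)}{2\Delta}-\frac{\xi^2(1-4y)}{4\Delta^2}+y(1-z)\Big[20+\frac{1-2P(1-4y)}{\Delta}\Big].$$
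The last term is at most $y\xi(21-40y)/(3\Delta)$. Hence
$$G_{20}\le-\frac{4y(1-16y+100y^2)}{\Delta^2}-\frac{\xi\,(3-30y+80y^2)}{6\Delta}<0,$$
because both quadratics have negative discriminant.

In case II take $P=8y/\Delta$ with $\Delta=1-8y/3\geq\frac13$. Then $P(\rho_0)=6$, and
$$\frac{G_{20}}{y}=\frac{4\varepsilon}{y}-56-32z+\frac{8(6+z-2yz)}{\Delta}+\frac{64y\,(x+z-4yz-3)}{3\Delta^2}.$$
The coefficient of $z$ is at most $-32+12+12<0$, so we may put $z=1$. The result is linear in $\varepsilon$, and $0<\varepsilon<\hat y\equiv4y$. At the two ends of this range $\Delta^2G_{20}/y$ equals
$$-32+\tfrac{212}{3}\hat y-\tfrac{376}{9}\hat y^2\quad(\varepsilon=0),\qquad\qquad -16+\tfrac{148}{3}\hat y-40\hat y^2\quad(\varepsilon=\hat y).$$
Both quadratics have negative discriminant, so $G_{20}<0$. This proves (3.6).
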